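\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\codeg}{codeg}
\DeclareMathOperator{\Cayley}{Cayley}

\begin{document}

\title[Smooth polytopes with small degree via lattice width]
{Classifying smooth lattice polytopes with small degree via lattice width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Araujo and Mons\^ores classified the smooth $\Q$-normal lattice polytopes of
dimension $n$ and codegree at least $\frac{n+1}{2}$, by means of Adjunction
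Theory and Mori Theory. We give a short, self-contained proof of their theorem
that needs no algebraic geometry. The idea is to minimize the width among the
integral affine functions that are constant on the core of the polytope. This
projects any smooth $\Q$-normal polytope onto a simplex $s\Delta_k$ with the same
codegree, and the classification is read off from the inequalities
$s\lfloor n/2\rfloor\le k\le n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $P\subset\R^n$ be a lattice polytope of dimension $n\ge 1$. Its
\emph{codegree} $\codeg(P)$ is the least positive integer $c$ for which $cP$ has
an interior lattice point, and its \emph{degree} is $d=n+1-\codeg(P)$. When $d$
is small compared with $n$, one expects $P$ to be assembled from polytopes of
lower dimension placed over the vertices of a simplex. The precise notion is due
to Dickenstein, Di Rocco and Piene \cite{DDRP09}. We write $e_1,\dots,e_k$ for
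the standard basis of $\Z^k$, and set $e_0=0$ and
$\Delta_k=\Conv(e_0,\dots,e_k)$.

\begin{de}
Given an integer $s\ge1$ and $m$-dimensional lattice polytopes
$P_0,\dots,P_k\subset\R^m$ with a common normal fan, the \emph{strict generalized
Cayley polytope} of order $s$ is
$$
\Cayley^s(P_0,\dots,P_k):=
\Conv\Big(\bigcup_{j=0}^k P_j\times\{se_j\}\Big)\subset\R^m\times\R^k .
$$
We allow $m=0$, in which case this is $s\Delta_k$.
\end{de}

Without the conditions on dimensions and normal fans, and with $s=1$ and
$k\ge 1$, one speaks simply of a \emph{Cayley polytope}. Batyrev and Nill
\cite{BN07} asked whether $P$ must be a Cayley polytope once $n$ is large in terms
of $d$. Haase, Nill and Payne \cite{HNP09} proved this with a quadratic bound, and
a recent preprint of Hofscheier and Kurylenko \cite{HK26} obtains the optimal
condition $n>2d$, that is, $\codeg(P)\ge\frac{n+3}{2}$. For smooth polytopes in
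this range the Cayley structure can be taken to be strict. This was shown in
\cite{DDRP09} for $\Q$-normal polytopes (see Definition~\ref{def:qnormal}), and
Dickenstein and Nill \cite{DN10} removed that hypothesis.

The main theorem of Mons\^ores' thesis, which also appears in his paper with
Araujo, lowers the bound to $\frac{n+1}{2}$. It is the subject of this note.

\begin{teo}[{\cite[Theorem 4.2.1]{Mon13}, \cite[Theorem 3]{AM16}}]\label{main}
For a smooth $\Q$-normal lattice polytope $P\subset\R^n$ of dimension $n$, the
inequality $\codeg(P)\ge\frac{n+1}{2}$ holds exactly when, up to affine
isomorphism, $P$ belongs to the following list:
\begin{enumerate}
\item[\rm(i)] $2\Delta_n$;
\item[\rm(ii)] $3\Delta_3$, with $n=3$;
\item[\rm(iii)] $s\Delta_1$, with $s\ge1$ and $n=1$;
\item[\rm(iv)] $\Cayley^1(P_0,\dots,P_k)$, with $k=\codeg(P)-1\ge\frac{n-1}{2}$;
\item[\rm(v)] $\Cayley^2(d_0\Delta_1,\dots,d_{n-1}\Delta_1)$, with $n\ge3$ odd
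and all $d_j$ of the same parity.
\end{enumerate}
\end{teo}

The only earlier proof we know is the one in \cite{Mon13,AM16}. It studies the
nef value morphism of the toric variety of $P$. Its ingredients include
Wi\'sniewski's classification of Fano manifolds of large index \cite{Wis91}, two
theorems on varieties covered by lines \cite{BSW92}, the Ionescu--Wi\'sniewski
inequality, and Reid's description of toric contractions \cite{Re83}.

The proof below uses only basic properties of simple polytopes. We take a function
of least width $s$ among the non-constant integral affine functions that are
constant on the core of $P$, and expand it in lattice coordinates at its minimum
and at its maximum. Adding the two expansions gives a relation
$\ell_0+\dots+\ell_k=s$ among lattice distances to facets. This relation maps $P$
onto $s\Delta_k$, computes the codegree, and is a strict Cayley structure whenever
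$s$ and $k+1$ are coprime (Proposition~\ref{key}). The hypothesis on the codegree
enters only at the end, to list the possible pairs $(s,k)$.

Two ideas are borrowed. The first is to look at a positive relation of least
degree among facet normals. It goes back to Batyrev's proof that a smooth
projective fan has a primitive collection with sum zero
\cite[Proposition 3.2]{Bat91}. Averkov, Hofscheier and Nill identified this least
degree with the lattice width, and showed that the width is attained by a facet
normal \cite[Proposition 3.9 and Lemma 3.11]{AHN19}; see also
\cite[Theorem 1.2]{BCF22}. The second is to project along the core. With it,
Di Rocco, Haase, Nill and Paffenholz \cite{DRHNP13} found Cayley structures, not
necessarily strict, on lattice polytopes of $\Q$-codegree at least
$\frac{n+2}{2}$. What we add is that $\Q$-normality allows the minimization to be
carried out relative to the core, together with the divisibility argument that
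yields the strict Cayley structure.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:cayley}
contains two lemmas on Cayley polytopes. Theorem~\ref{main} is proved in
Section~\ref{sec:main}. Section~\ref{sec:list}, which is not needed for the
theorem, recovers the fact that all smooth polytopes in the list are $\Q$-normal.

\medskip
\noindent\textbf{Notation and conventions.}
Affine isomorphisms are affine maps restricting to a bijection of $\Z^n$; we write
$\simeq$ for the resulting equivalence of polytopes. An \emph{integral function}
is an affine function $f:\R^n\to\R$ with $f(\Z^n)\subset\Z$. Its \emph{width} is
$\max_Pf-\min_Pf$, a positive integer unless $f$ is constant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Smooth polytopes}\label{sub:smooth}
To a facet of $P$ with primitive inner normal $\eta$ we attach the integral
function $\ell(x)=\langle\eta,x\rangle+a$ that vanishes on it. We call $\ell$ a
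\emph{facet function}. The polytope is \emph{smooth} if, at each vertex $v$, the
facet functions vanishing at $v$ are the $n$ coordinates with respect to a basis
$u_1,\dots,u_n$ of $\Z^n$, with $v$ as origin. The $u_i$ are then the primitive
directions of the edges at $v$, so $v+u_i\in P$.

Suppose that an integral function $f$ attains its minimum on $P$ at $v$. In these
coordinates the coefficients of $f-f(v)$ are the non-negative integers
$f(v+u_i)-f(v)$. Thus \emph{$f-f(v)$ is a sum, possibly with repetitions, of facet
functions vanishing at $v$.}

\subsection{The core and $\Q$-normality}\label{sub:core}
For $t\ge0$, let $P^{(t)}$ be the set of points at which all facet functions are
at least $t$.

\begin{de}\label{def:qnormal}
Let $\sigma>0$ be the largest $t$ with $P^{(t)}\ne\varnothing$, and let
$\lambda\le\sigma$ be the supremum of those $t$ for which $P^{(t)}$ is non-empty
and has the same normal fan as $P$. Then $P$ is \emph{$\Q$-normal} if
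$\lambda=\sigma$. The \emph{$\Q$-codegree} of $P$ is $\codeg_\Q(P)=1/\sigma$, and
its \emph{core} is $C=P^{(\sigma)}$.
\end{de}

The number $\sigma$ is the value of a linear program with integer data, so $C$ is
a rational polytope. It has no interior point, since all facet functions would
exceed $\sigma$ there. Hence \emph{some non-constant integral function is constant
on $C$.}

Now let $P$ be smooth. For a vertex $v$, put
$$
u_v=u_1+\dots+u_n\in\Z^n,\qquad v(t)=v+tu_v .
$$
So $v(t)$ is the point at which all facet functions vanishing at $v$ take the
value $t$. We use $\Q$-normality only through the following known fact
(cf.\ \cite[Section~1]{DRHNP13}).

\begin{lemma}\label{survive}
If $P$ is smooth and $\Q$-normal, then $v(t)\in P^{(t)}$ for every vertex $v$ and
every $t\in[0,\sigma]$.
\end{lemma}

\begin{proof}
Suppose that $P^{(t)}$ has the same normal fan as $P$. Then each inequality
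$\ell\ge t$ defines a facet of $P^{(t)}$, and the vertex of $P^{(t)}$ having the
normal cone of $v$ is $v(t)$. The set of all $t\ge0$ with $v(t)\in P^{(t)}$ is
defined by linear inequalities, so it is a closed interval. It contains $0$ and,
as we just saw, numbers arbitrarily close to $\lambda=\sigma$.
\end{proof}

\section{Generalized Cayley Polytopes}\label{sec:cayley}

Write $(x,y)$ for the points of $\R^m\times\R^k$. On $\Cayley^s(P_0,\dots,P_k)$,
the functions $y_1,\dots,y_k$ and $y_0:=s-y_1-\dots-y_k$ add up to $s$, are
positive in the interior, and take only the values $0$ and $s$ at the vertices.
The first two properties bound the codegree, and the third one recovers the Cayley
structure.

\begin{lemma}\label{lower}
If $f_0,\dots,f_k$ are integral functions, positive in the interior of $P$, with
constant sum $s$, then $\codeg(P)\ge\lceil\frac{k+1}{s}\rceil$.
\end{lemma}

\begin{proof}
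If $z$ is an interior lattice point of $cP$, then the $k+1$ numbers $cf_j(z/c)$
are positive integers with sum $cs$.
\end{proof}

\begin{lemma}\label{recognize}
Let $P$ be smooth, and let $\ell_0,\dots,\ell_k$ be facet functions with constant
sum $s$ that take only the values $0$ and $s$ at the vertices. Then
$P\simeq\Cayley^s(P_0,\dots,P_k)$ for some $P_0,\dots,P_k$. If $k=n-1$, one can
take $P_j=d_j\Delta_1$, with all $d_j$ congruent modulo $s$.
\end{lemma}

\begin{proof}
At each vertex there is exactly one index $j$ with $\ell_j\neq0$, and every index
occurs at some vertex. In particular the $\ell_j$ are distinct. Set $m=n-k$. Choose
a vertex with $\ell_0=s$, and use the facet functions vanishing there as
coordinates $(x,y)\in\R^m\times\R^k$, with $y_j=\ell_j$ for $1\le j\le k$. The face
$F_j$ on which $\ell_j=s$ has the form $P_j\times\{se_j\}$, and $P$ is the convex
hull of these faces. Since $P$ is simple and $F_j$ is the non-empty intersection of
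the $k$ facets $\{\ell_i=0\}$, $i\ne j$, we have $\dim P_j=m$.

Each vertex of $F_j$ lies on $m$ further facets, and the $x$-components of their
normals span the corresponding normal cone of $P_j$. Let $v$ be a vertex of $F_0$
and $j\ge1$. The edge at $v$ that leaves $\{\ell_j=0\}$ ends at a vertex of $F_j$,
and it stays on the $m$ further facets through $v$. So every maximal normal cone of
$P_0$ is a normal cone of $P_j$. These cones cover $\R^m$, hence the two normal
fans agree.

Let $m=1$. The edges at the origin run along the coordinate axes and $x\ge0$ on
$P$, so $P_j=[0,d_j]$ for all $j$. For $j\ge1$, the edge from $(d_0,0)$ to
$(d_j,se_j)$ has, by smoothness, a primitive direction $u$ with $y_j(u)=1$. Thus
$(d_j-d_0,se_j)=su$, and $s$ divides $d_j-d_0$.
\end{proof}

\section{Main Result}\label{sec:main}

The following proposition makes no assumption on the codegree.

\begin{prop}\label{key}
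Let $P\subset\R^n$ be a smooth $\Q$-normal lattice polytope of dimension $n$. There
are integers $s,k\ge1$ and facet functions with $\ell_0+\dots+\ell_k=s$ such that:
\begin{enumerate}
\item[\rm(a)] $(\ell_1,\dots,\ell_k)$ maps $P$ onto $s\Delta_k$; in particular
$k\le n$;
\item[\rm(b)] $\codeg_\Q(P)=\frac{k+1}{s}$ and
$\codeg(P)=\lceil\frac{k+1}{s}\rceil$;
\item[\rm(c)] if $k=n$ or $\gcd(s,k+1)=1$, then the $\ell_j$ take only the values
$0$ and $s$ at the vertices, so that Lemma~\ref{recognize} applies.
\end{enumerate}
\end{prop}

\begin{proof}
By \ref{sub:core}, there are non-constant integral functions that are constant on
the core $C$. Choose one, $f$, whose width $s$ is as small as possible. Let $v$ and
$w$ be vertices at which $f$ attains its minimum and its maximum on $P$. Applying
\ref{sub:smooth} to $f$ and to $-f$, we write
$$
f-f(v)=\ell_0+\dots+\ell_{r-1},\qquad f(w)-f=\ell_r+\dots+\ell_k ,
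$$
where $1\le r\le k$, and the terms are facet functions vanishing at $v$ in the first
sum and at $w$ in the second. Adding up, we get $\ell_0+\dots+\ell_k=s$.

The first sum is constant on $C$. Its value there is $r\sigma$, because
$v(\sigma)\in C$ by Lemma~\ref{survive}. Each of its $r$ terms is at least $\sigma$
on $C$, and therefore equals $\sigma$ on $C$. The same reasoning applies to the
second sum, so
\begin{equation}\label{eq:core}
\ell_j=\sigma\ \text{ on } C,\qquad j=0,\dots,k .
\end{equation}

(a) By \eqref{eq:core} and the choice of $f$, each $\ell_j$ has width at least $s$.
Since $0\le\ell_j\le s$ on $P$, there is a point of $P$ at which $\ell_j=s$, and at
this point $\ell_i=0$ for all $i\ne j$. Hence the image of $P$ is a convex subset of
$s\Delta_k$ containing all the vertices of $s\Delta_k$.

(b) Summing \eqref{eq:core} over $j$ gives $s=(k+1)\sigma$, which is the first
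equality. Set $c=\lceil1/\sigma\rceil$. By Lemma~\ref{survive}, $v(1/c)$ is interior
to $P$. So $c\cdot v(1/c)=cv+u_v$ is an interior lattice point of $cP$, and
$\codeg(P)\le c$ (cf.\ \cite[Lemma 2.4]{DDRP09}). Lemma~\ref{lower} gives the
opposite inequality.

(c) If $k=n$, the map in (a) is bijective, and so takes vertices to vertices.
Suppose that $\gcd(s,k+1)=1$. Let $p$ be any vertex and $\eta_j$ the linear part of
$\ell_j$. Evaluating \eqref{eq:core} at $p(\sigma)\in C$ gives
$\ell_j(p)+\sigma\langle\eta_j,u_p\rangle=\sigma$, that is,
$$
(k+1)\,\ell_j(p)=s\,\big(1-\langle\eta_j,u_p\rangle\big).
$$
Thus $s$ divides the integer $\ell_j(p)$, which lies between $0$ and $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The polytopes (i)--(v) are of the form $\Cayley^s(P_0,\dots,P_k)$ with $(s,k)$
equal to $(2,n)$, $(3,3)$, $(s,1)$, $(1,k)$ and $(2,n-1)$, respectively. In each case
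Lemma~\ref{lower} gives $\codeg(P)\ge\lceil\frac{k+1}{s}\rceil\ge\frac{n+1}{2}$.

For the other direction, let $P$ be smooth and $\Q$-normal with
$\codeg(P)\ge\frac{n+1}{2}$. A lattice segment is of type (iii), so let $n\ge2$.
Take $s$ and $k$ from Proposition~\ref{key}, and set $q=\lfloor n/2\rfloor\ge1$. By
(b) we have $\lceil\frac{k+1}{s}\rceil>q$, hence $k+1>sq$. Together with (a), this
says
\begin{equation}\label{eq:num}
sq\le k\le n .
\end{equation}

\emph{Case 1: $s=1$.} By (c), $P\simeq\Cayley^1(P_0,\dots,P_k)$. By (b),
$k=\codeg(P)-1\ge\frac{n-1}{2}$. This is (iv).

\emph{Case 2: $s\ge2$ and $k=n$.} By (c), $P\simeq s\Delta_n$. By \eqref{eq:num},
$sq\le n\le 2q+1$. So either $s=2$, or $q=1$ and $s=n=3$. These are (i) and (ii).

\emph{Case 3: $s\ge2$ and $k<n$.} Now $n-1\le 2q\le sq\le k\le n-1$, and equality
holds throughout. Thus $s=2$, and $k+1=n=2q+1\ge3$ is odd. By (c) and the last
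statement of Lemma~\ref{recognize}, $P$ is of type (v).
\end{proof}

\section{Are the listed polytopes $\Q$-normal?}\label{sec:list}

In Theorem~\ref{main}, $\Q$-normality is a hypothesis for both implications. It is
also shown in \cite{Mon13,AM16}, using bounds on lengths of extremal rays, that it
holds automatically for the smooth polytopes in the list. This too can be checked
directly.

\begin{prop}
Every smooth polytope of one of the types {\rm(i)--(v)} is $\Q$-normal. In type
{\rm(iv)} it suffices to assume $k\ge\frac{n-1}{2}$.
\end{prop}

\begin{proof}
Write $P=\Cayley^s(P_0,\dots,P_k)\subset\R^m\times\R^k$. Regarding segments as being
of type (iii), we have $k\ge1$. Set $t=\frac{s}{k+1}$. The facet functions
$y_0,\dots,y_k$ add up to $s$, so $\sigma\le t$.

It is enough to show that $v(t)\in P^{(t)}$ for all vertices $v$. Indeed, for
$0\le t'<t$, every facet function with $\ell(v)>0$ then satisfies $\ell(v(t'))>t'$.
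So $v(t')$ is a vertex of $P^{(t')}$ with the same normal cone as $v$. These cones
cover $\R^n$, so $P^{(t')}$ and $P$ have the same normal fan. Hence
$\lambda\ge t\ge\sigma$.

Fix a maximal cone of the common normal fan of the $P_j$, and let
$v_j\in P_j\times\{se_j\}$ be the corresponding vertices. Every vertex of $P$ arises
in this way. The $v_j$ span a face of $P$ which is a simplex: if $\xi$ is a linear
form in $x$ interior to the chosen cone, this is the face on which the non-negative
function $\xi-\frac1s\sum_j\xi(v_j)y_j$ vanishes. The primitive edge directions
$u_1,\dots,u_m$ of $P_j\times\{se_j\}$ at $v_j$ do not depend on $j$. By smoothness,
the other primitive edge directions of $P$ at $v_j$ are $(v_i-v_j)/s$, for $i\ne j$.
It follows that
$$
v_0(t)=\dots=v_k(t)=z:=\frac{1}{k+1}\Big(\sum_{j=0}^kv_j+s\sum_{i=1}^mu_i\Big).
$$
A facet function vanishing at some $v_j$ thus equals $t$ at $z$. In types (i)--(iii)
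there are no others, and we are done. Otherwise, let $\ell$ be a facet function that
is positive at all the $v_j$. We need $(k+1)\ell(z)\ge s$.

In type (iv) we have $s=1$ and $m\le k+1$, and
$$
(k+1)\,\ell(z)=\sum_{i=1}^m\ell(v_{i-1}+u_i)+\sum_{j=m}^k\ell(v_j)
$$
is a sum of non-negative integers. Suppose that it is zero. Then $m=k+1$ and, since
the order of the $v_j$ is arbitrary, $\ell(v_j+u_i)=0$ for all $i$ and $j$. So the
inequality $\ell\ge0$ cuts the cone $v_j+\Cone(u_1,\dots,u_m)$ down to the unimodular
simplex $v_j+\Conv(0,u_1,\dots,u_m)$, which must be $P_j\times\{e_j\}$. Hence
$P\simeq\Delta_{k+1}\times\Delta_k$. Exchanging the two factors presents $P$ as a
polytope of type (iv) with $m<k$, and for this presentation the sum cannot vanish.

In type (v), $\ell$ is either $x$ or $d_0-x+\frac12\sum_j(d_j-d_0)y_j$. In both cases
$\ell(v_j)=d_j$, and $\ell$ decreases by $1$ along $u_1$. So
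$(k+1)\ell(z)=\sum_jd_j-2$. This is at least $2$ unless $n=3$ and $d_0=d_1=d_2=1$. In
that case $P=\Delta_1\times2\Delta_2\simeq\Cayley^1(2\Delta_2,2\Delta_2)$, which was
treated under type (iv).
\end{proof}

\end{document}
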